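\documentclass[a4paper,11pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks,citecolor=red,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\B}{\mathfrak B}
\newcommand{\W}{\mathcal W}
\newcommand{\inp}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\adj}{adj}

\begin{document}

\title[The algebraic Hopf conjecture for K\"ahler fourfolds]
{The Algebraic Hopf Conjecture For K\"ahler Fourfolds And The Sign Of The Fourth Chern Form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Gauss--Bonnet integrand, Chern form, K\"ahler manifold, sectional curvature, Bochner tensor}
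\subjclass[2020]{Primary: 53C55, 53B35. Secondary: 32Q05, 32Q10, 15A72}

\begin{abstract}
We determine the sign of the fourth Chern form of a K\"ahler metric at every point where the Riemannian sectional curvatures are all non-negative or all non-positive.
\begin{enumerate}
\item[] In complex dimension four, the Gauss--Bonnet integrand is shown to be non-negative at such a point, and to van only if the Ricci tensor is degenerate there. Thus the algebraic Hopf conjecture, which fails for Riemannian metrics from real dimension six onwards, holds for K\"ahler metrics in real dimension eight.
\smallskip
\item[] If the metric is also Einstein, the pointwise inequality $c_4\ge c_1^4/1250$ is obtained.
\smallskip
\item[] In every complex dimension $n\ge4$, it is shown that $c_4\wedge\omega^{n-4}\ge0$, with strict inequality exactly where the Ricci tensor has rank at least four.
\end{enumerate}
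\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a compact Riemannian manifold of real dimension $2n$. A conjecture of Hopf predicts that $\chi(M)\ge0$ if the sectional curvature is non-negative, and that $(-1)^n\chi(M)\ge0$ if it is non-positive. The Euler characteristic is the integral of the Gauss--Bonnet integrand, a polynomial of degree $n$ in the curvature tensor. The assertion that the integrand itself has the predicted sign is called the \emph{algebraic Hopf conjecture}. It holds in real dimension four by an argument of Milnor, published by Chern \cite{Ch}. Geroch \cite{Ge} showed that it fails in real dimension six, and therefore in all higher even dimensions; see also \cite{Kl}.

For a K\"ahler metric the integrand is the top Chern form $c_n$, and the study of its sign goes back to Bishop and Goldberg \cite{BG}. Johnson \cite{Jo} treated K\"ahler manifolds of real dimension six. The sign of $\chi(M)$ is now known for compact K\"ahler manifolds of every dimension \cite{Gr,DPS,CX,JZ}. Those proofs are global, and they give no information about the integrand.

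The pointwise problem is related to a question of Griffiths \cite{Gf} on the Chern forms of a Griffiths positive vector bundle. Finski \cite{Fi} proved the positivity of these forms under the stronger hypothesis of Nakano or dual Nakano positivity. Under Griffiths positivity alone, $c_2$ was treated in \cite{Gf} and $c_3$ recently by Wan \cite{Wa}. Wan's theorem contains the algebraic Hopf conjecture for K\"ahler threefolds. In the other direction, Du \cite{Du} has constructed Griffiths positive bundles of every rank $r\ge9$ whose top Chern form is negative somewhere. In degree four, new terms indexed by the $4$-cycles appear in Wan's expansion \cite[Remark 2.12]{Wa}. As far as we know, the following has been the first undecided case of the algebraic Hopf conjecture for K\"ahler metrics.

\smallskip
\textit{Main Question:} Is the Gauss--Bonnet integrand of a K\"ahler manifold of complex dimension four non-negative wherever the sectional curvature is non-negative or non-positive?
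\smallskip

We show in Theorem \ref{main} that it is, and that it is strictly positive unless the Ricci tensor is degenerate. No pinching and no Einstein condition is assumed. Theorem \ref{alln} extends the result to the form $c_4\wedge\omega^{n-4}$ in all dimensions $n\ge4$.

Three of our tools come from earlier work. The reduction to Einstein tensors is a symmetric form of the operator scaling of Gurvits \cite{Gu}, which Wan \cite{Wa} applied to $c_3$. The use of averages over the unit sphere is also taken from \cite{Wa}. Gaussian matrices were used to represent Chern forms, in a different way, in \cite{Du}. The new ingredients are a short formula for $c_4$ in terms of the quadratic covariants of the Bochner tensor, and two inequalities which control the one quartic term of indefinite sign in that formula. The second inequality uses the wedge pairing on $\Lambda^2\C^4$, which also underlies the work of B{\l}ocki and Pli\'s \cite{BP} on squares of $(2,2)$-forms.

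In Section \ref{S2}, the fourth Chern form is written as a polynomial in the curvature and is expanded about the Fubini--Study tensor. The problem is reduced to Einstein tensors in Section \ref{S3}. The formula for $c_4$ is derived in Section \ref{S4}, and the two inequalities are proved in Section \ref{S5}. Neither section assumes anything about the sign of the curvature. That assumption gives two more inequalities in Section \ref{S6}. All four are combined in Section \ref{S7}, where we also state what remains undecided.

\section{Curvature formulae for the fourth Chern form}\label{S2}

In this section, we fix the notation and prove two polynomial identities. A \emph{K\"ahler curvature tensor} on $\C^n$ is an array $R_{ik}^{jl}=R_{i\bar jk\bar l}$ which is symmetric in $i,k$, symmetric in $j,l$, and satisfies $\overline{R_{ik}^{jl}}=R_{jl}^{ik}$. We put
$$R(x,\bar y,z,\bar w)=\sum R_{i\bar jk\bar l}\,x_i\bar y_jz_k\bar w_l .$$
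We also regard $R$ as a hermitian matrix on $\C^n\otimes\C^n$, with rows $(i,k)$ and columns $(j,l)$. Matrices carry the inner product $\inp XY=\tr XY^*$ and its norm $|X|$. Let $F$ be the flip on $\C^n\otimes\C^n$, let $P_\pm=(I\pm F)/2$, and let $\tr_a$ denote the partial trace over the $a$-th factor of a tensor product. Then $R=P_+RP_+$, and the Ricci tensor is $\Ric(R)=\tr_2R$. The Fubini--Study tensor is
$$G=I+F,\qquad \Ric(G)=(n+1)I .$$

The curvature of the real plane spanned by $x+\bar x$ and $y+\bar y$ is a positive multiple of $R(x,\bar x,y,\bar y)-\operatorname{Re}R(x,\bar y,x,\bar y)$. Replacing $y$ by $e^{i\theta}y$, we see that $R$ has \emph{non-negative sectional curvature} if and only if
\begin{equation}\label{sec}
R(x,\bar x,y,\bar y)\ \ge\ |R(x,\bar y,x,\bar y)|,\qquad x,y\in\C^n .
\end{equation}
In particular, the bisectional curvature $R(x,\bar x,y,\bar y)$ is then non-negative.

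For permutations $\sigma,\pi$ in the symmetric group $\mathfrak S_k$, set
$$[\sigma,\pi]=\sum_{i_1,\dots,i_k}\ \sum_{j_1,\dots,j_k}\ \prod_{a=1}^kR_{i_aj_a}^{i_{\sigma(a)}j_{\pi(a)}},
\qquad D_k(R)=\frac1{k!}\sum_{\sigma,\pi\in\mathfrak S_k}\sgn(\sigma\pi)\,[\sigma,\pi],$$
and $D_0=1$. Suppose that $R$ is the curvature of a K\"ahler metric $\omega$ at a point, written in a unitary frame, and let $\Theta$ be the curvature matrix. The form $c_4$ is the sum of the principal $4\times4$ minors of $\frac{\sqrt{-1}}{2\pi}\Theta$. Expanding these minors gives
\begin{equation}\label{chern}
c_4\wedge\frac{\omega^{n-4}}{(n-4)!}=\frac{D_4(R)}{(2\pi)^4}\,\frac{\omega^n}{n!}.
\end{equation}
If $n=4$, then $24D_4(R)$ is the contraction of four copies of $R$ with four copies of the alternating tensor. Hence the pull-back of $R$ by $g\in\mathrm{GL}(4,\C)$ satisfies
\begin{equation}\label{GL}
D_4(g^*R)=|\det g|^4D_4(R).
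\end{equation}

\begin{prop}\label{expand}
Let $R$ be a K\"ahler curvature tensor on $\C^n$.

\noindent{\rm(a)} If $n=4$, then $D_4(G+R)=120+24D_1(R)+6D_2(R)+2D_3(R)+D_4(R)$.

\noindent{\rm(b)} If $n\ge4$, then the mean of $D_4(R|_E)$ over all four dimensional complex subspaces $E\subseteq\C^n$ equals $\kappa_nD_4(R)$, where $\kappa_n>0$ depends only on $n$.
\end{prop}

\begin{proof}
Both statements are polynomial identities in $R$, so we may assume that the matrix $R$ is positive semi-definite. Then there is a centered, circularly symmetric complex Gaussian matrix $\beta=\beta^t$ with $\E\,\beta_{ik}\overline{\beta_{jl}}=R_{ik}^{jl}$. Wick's formula gives
$$D_k(R)=\E\,|\Lambda^k\beta|^2,$$
where $\Lambda^k\beta$ is the matrix of $k\times k$ minors of $\beta$. By Takagi's factorization, every complex symmetric matrix has the form $g\,\mathrm{diag}(s_1,\dots,s_n)\,g^t$ with $g$ unitary and $s_i\ge0$. For such a matrix, $|\Lambda^k\beta|^2=\sum_{|J|=k}s_J^2$, where $s_J=\prod_{j\in J}s_j$.

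(a) Let $\gamma$ be a Gaussian matrix with covariance $G$, independent of $\beta$. Its law is invariant under $\gamma\mapsto g\gamma g^t$ for unitary $g$. So in averaging $|\det(\gamma+\beta)|^2$ over $\gamma$, we may take $\beta$ diagonal. Then $\det(\gamma+\beta)=\sum_Js_J\det\gamma_{J^c}$. Invariance under diagonal unitaries shows that distinct principal minors of $\gamma$ are orthogonal.

The entries $\gamma_{ik}$, $i\le k$, are independent, with variance $2$ on the diagonal and $1$ off it. Expand a principal minor of order $p$ over the permutations and take its mean square. A fixed point contributes the factor $2$, a transposition contributes $\E|\gamma_{12}|^4=2$, and a longer cycle together with its inverse contributes $4$. Thus the mean square is $\sum_{\sigma\in\mathfrak S_p}2^{\#\text{cycles}(\sigma)}=(p+1)!$. It follows that
$$\E_\gamma|\det(\gamma+\beta)|^2=\sum_{k=0}^4(5-k)!\,|\Lambda^k\beta|^2 .$$
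Averaging over $\beta$ proves (a).

(b) Let $h$ be a uniformly distributed $n\times4$ matrix with orthonormal columns, and let $E$ be its range. Then $D_4(R|_E)=\E_\beta|\det(h^t\beta h)|^2$. In averaging over $h$, we may again take $\beta$ diagonal. The Cauchy--Binet formula gives $\det(h^t\beta h)=\sum_{|J|=4}s_J(\det h_J)^2$. The summands are orthogonal, as before. So the mean square is $\kappa_n|\Lambda^4\beta|^2$, with $\kappa_n=\E|\det h_J|^4$.
\end{proof}

\section{Reduction to Einstein tensors}\label{S3}

Condition \eqref{sec} does not involve the inner product of $\C^n$. When $n=4$, neither does the sign of $D_4$, by \eqref{GL}. In this section, we use this freedom to normalize the Ricci tensor.

\begin{lem}\label{null}
Suppose that $R$ satisfies \eqref{sec}, and let $x\in\C^n$. The following are equivalent:
$$\text{\rm(i) }R(x,\bar x,x,\bar x)=0,\qquad\text{\rm(ii) }\Ric(R)(x,\bar x)=0,\qquad\text{\rm(iii) }R(x,\cdot,\cdot,\cdot)=0 .$$
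\end{lem}

\begin{proof}
For real $s$, put $p=x+sy$ and $q=x-sy$. By \eqref{sec},
\begin{align*}
0&\le\tfrac12\big(R(p,\bar p,q,\bar q)+\operatorname{Re}R(p,\bar q,p,\bar q)\big)\\
&=R(x,\bar x,x,\bar x)-2s^2R(x,\bar x,y,\bar y)+s^4R(y,\bar y,y,\bar y).
\end{align*}
If (i) holds, then letting $s\to0$ gives $R(x,\bar x,y,\bar y)=0$ for all $y$, and (ii) follows.

If (ii) holds, the non-negative form $R(x,\bar x,\cdot,\cdot)$ has trace zero, so it vanishes. For each $y$, the vector $x$ is then a null vector of the non-negative form $R(\cdot,\cdot,y,\bar y)$. Hence $R(x,\cdot,y,\bar y)=0$, and polarization in $y$ gives (iii). Finally, (iii) implies (i).
\end{proof}

\begin{prop}\label{normal}
Suppose that $R$ is a K\"ahler curvature tensor on $\C^4$ satisfying \eqref{sec}. If $\Ric(R)$ is degenerate, then $D_4(R)=0$. Otherwise, there is a $g\in\mathrm{GL}(4,\C)$ such that $\Ric(g^*R)=5I$.
\end{prop}

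\begin{proof}
In the first case, Lemma \ref{null} gives $R(e_1,\cdot,\cdot,\cdot)=0$ in a suitable unitary basis. Every term in the contraction with the alternating tensors then vanishes.

In the second case, the same lemma gives $c>0$ with $R(x,\bar x,x,\bar x)\ge c|x|^4$ for all $x$. Therefore
$$\tr(g^*R)=\sum_{i,k}R(ge_i,\overline{ge_i},ge_k,\overline{ge_k})\ \ge\ c\sum_i|ge_i|^4 .$$
So $\tr(g^*R)$ attains a positive minimum on $\mathrm{SL}(4,\C)$, say at $g$. Differentiate along $ge^{ta}$, where $a$ is hermitian and traceless. This shows that $\Ric(g^*R)$ is orthogonal to all traceless hermitian matrices, so it is a positive multiple of $I$. It remains to rescale $g$.
\end{proof}

From here on $n=4$, until Subsection \ref{higher}. A tensor with $\Ric(R)=5I$ can be written as
$$R=G+B,\qquad \tr_2B=0,$$
and $B$ is its \emph{Bochner tensor}.

\section{Invariants of the Bochner tensor}\label{S4}

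In this section, we compute $D_4(G+B)$. Let $\B_\pm$ be the space of hermitian matrices $X$ on $\C^4\otimes\C^4$ with $X=P_\pm XP_\pm$ and $\tr_2X=0$. These are absolutely irreducible representations of $\mathrm{SU}(4)$, of dimensions $84$ and $20$, respectively. For $X=P_\pm XP_\pm$, let $X^\circ$ be the orthogonal projection of $X$ onto $\B_\pm\otimes\C$. For a $4\times4$ matrix $a$, let $a^\circ$ be its traceless part.

The ranks of $P_+$ and $P_-$ are $10$ and $6$. If $\tr a=0$, then $P_+(a\otimes I)P_+$ has partial trace $\frac32a$, and $P_-(a\otimes I)P_-$ has partial trace $\frac12a$. Consequently,
\begin{equation}\label{pyth}
\begin{aligned}
|X|^2&=\tfrac1{10}|\tr X|^2+\tfrac23|(\tr_2X)^\circ|^2+|X^\circ|^2&&\text{if }X=P_+XP_+,\\
|X|^2&=\tfrac16|\tr X|^2+2|(\tr_2X)^\circ|^2+|X^\circ|^2&&\text{if }X=P_-XP_-.
\end{aligned}
\end{equation}

Fix $B\in\B_+$. Besides the matrix square $B^2$, we use
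$$N=|B|^2,\qquad\rho=\tr_2B^2,\qquad S_{ik}^{jl}=\sum_{p,q}B_{ip}^{jq}B_{kq}^{lp}.$$
The matrix $S$ is hermitian and commutes with $F$. Put $S_\pm=SP_\pm$. Since $\tr_2S=0$ and $\tr_2(SF)=\rho$, we have $\tr_2S_\pm=\pm\rho/2$. Now define
$$U=(B^2)^\circ\in\B_+,\qquad V=(S_+)^\circ\in\B_+,$$
and
\begin{gather*}
u=|U|^2,\qquad v=|V|^2,\qquad w=\inp UV,\qquad m=|(S_-)^\circ|^2,\qquad r=|\rho^\circ|^2,\\
\tau=\inp B{U+V}=\tr B^3+\tr BS .
\end{gather*}
Formula \eqref{pyth} and its polarization give
\begin{equation}\label{dict}
\begin{aligned}
|\rho|^2&=\tfrac14N^2+r,\\
\tr B^4&=\tfrac1{10}N^2+\tfrac23r+u,\\
\tr B^2S&=\tfrac1{20}N^2+\tfrac13r+w,\\
\tr S^2&=|S_+|^2+|S_-|^2=\tfrac1{15}N^2+\tfrac23r+v+m,\\
\tr S^2F&=|S_+|^2-|S_-|^2=-\tfrac1{60}N^2-\tfrac13r+v-m .
\end{aligned}
\end{equation}

A complete contraction of copies of $B$ is described by a directed graph. It has one vertex for each copy and one edge for each summed index, directed from the upper occurrence to the lower one. By the symmetries of $B$, the contraction depends only on this graph. It is zero if the graph has a loop, because $\tr_2B=0$.

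The graph of $[\sigma,\pi]$ has the edges $a\to\sigma(a)$ and $a\to\pi(a)$. So only permutations without fixed points matter. In $\mathfrak S_4$, these are the three double transpositions $d$ and the six $4$-cycles $c$. Two vertices joined by two parallel edges form $B^2$, and two vertices joined by two opposite edges form $S$. This leads to the following table, in which $[\sigma,\pi]=[\pi,\sigma]$ and ordered pairs are counted.
\begin{equation}\label{table}
\begin{array}{l|c|c|c}
\{\sigma,\pi\}&\text{number of pairs}&\sgn(\sigma\pi)&[\sigma,\pi]\\ \hline
d,\ d&3&+&N^2\\
d,\ d'\ne d&6&+&\tr S^2\\
c,\ c^2&12&-&\tr S^2F\\
c,\ d\ne c^2&24&-&|\rho|^2\\
c,\ c&6&+&\tr B^4\\
c,\ c^{-1}&6&+&\tr S^2\\
c,\ c'\ne c^{\pm1}&24&+&\tr B^2S
\end{array}
\end{equation}

\begin{prop}\label{formula}
For $B\in\B_+$, we have $D_4(B)=-\frac1{120}N^2+\frac14u+w+m$, and
\begin{equation}\label{D}
D_4(G+B)=120+3N+\tfrac23\tau-\tfrac1{120}N^2+\tfrac14u+w+m .
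\end{equation}
\end{prop}

\begin{proof}
We have $D_1(B)=0$ and $D_2(B)=N/2$. For a $3$-cycle $c$, we have $[c,c]=\tr B^3$ and $[c,c^{-1}]=\tr BS$. Hence $D_3(B)=\tau/3$. By \eqref{table},
$$D_4(B)=\tfrac18N^2+\tfrac12\big(\tr S^2-\tr S^2F\big)-|\rho|^2+\tfrac14\tr B^4+\tr B^2S .$$
Substituting \eqref{dict} gives the first formula; the terms in $r$ cancel. The second follows from Proposition \ref{expand}(a).
\end{proof}

\begin{rem}\label{check}
If $\Ric(R)=5I$, then $c_1^4=(5/2\pi)^4\omega^4$. So \eqref{chern} reads
\begin{equation}\label{ratio}
c_4=\frac{D_4(R)}{15000}\,c_1^4 .
\end{equation}
This allows \eqref{D} to be tested on homogeneous examples. In the three below, $r=m=0$.
$$
\begin{array}{c|c|c|c|c|c}
M&N&U&V&D_4(G+B)&c_4/c_1^4\\ \hline
\mathbb P^4&0&0&0&120&5/625\\
\text{the quadric }Q^4&45/2&-4B&B/2&5625/32&6/512\\
(\mathbb P^1)^4&60&B&3B&625&16/384
\end{array}
$$
The last column agrees with the Chern numbers of these manifolds.
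\end{rem}

\section{Two inequalities for the Bochner tensor}\label{S5}

The difficulty in \eqref{D} is the term $w=\inp UV$. In this section, we obtain two lower bounds for it. Both hold for every $B\in\B_+$. Subscripts on a matrix indicate the factors of a tensor product on which it acts.

\subsection{An inequality from three factors}

\begin{prop}\label{first}
For every $B\in\B_+$,
$$Q_1:=\tfrac13N^2+2r+2m-\tfrac15u-\tfrac{14}5v+\tfrac95w\ \ge\ 0 .$$
\end{prop}

\begin{proof}
Let $\Sigma$ be the orthogonal projection of $(\C^4)^{\otimes3}$ onto the symmetric tensors, and let $T=B_{12}B_{23}$. Thus $T_{abc}^{def}=\sum_pB_{ab}^{dp}B_{pc}^{ef}$. For $K\in\B_+$, we apply the Cauchy--Schwarz inequality to
$$X=\Sigma T(I-\Sigma)\qquad\text{and}\qquad X_K=\Sigma K_{23}(I-\Sigma).$$

Since $F_{12}T=T=TF_{23}$, we have $3\Sigma T=(I+F_{13}+F_{23})T$ and $3T\Sigma=T(I+F_{12}+F_{13})$. Reading off the graphs, we find
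\begin{gather*}
\tr TT^*=|\rho|^2,\qquad \tr F_{23}TT^*=\tr TF_{12}T^*=\tr B^2S,\\
\tr F_{23}TF_{12}T^*=\tr S^2F .
\end{gather*}
These values do not change if either flip is replaced by $F_{13}$. Therefore
$$|\Sigma T|^2=\tfrac13\big(|\rho|^2+2\tr B^2S\big),\qquad
|\Sigma T\Sigma|^2=\tfrac19\big(|\rho|^2+4\tr B^2S+4\tr S^2F\big).$$
Subtracting and using \eqref{dict}, we obtain
$$|X|^2=\tfrac29\big(|\rho|^2+\tr B^2S-2\tr S^2F\big)=\tfrac29\big(\tfrac13N^2+2r+2m+w-2v\big).$$

Next, $\inp{\Sigma T}{K_{23}}=\frac13\tr B^2K=\frac13\inp UK$, because only the term with $F_{13}$ has no loop. To find $\tr_1(\Sigma T\Sigma)$, we average over the nine ways of contracting a lower index of $T$ with an upper one, and then symmetrize. Four of these give a loop, one gives $B^2$, and four give $S_+$. So $\inp{\Sigma T\Sigma}{K_{23}}=\frac19\inp{U+4V}K$, and
$$\inp X{X_K}=\tfrac29\inp{U-2V}K .$$

Finally, $\tr_1\Sigma=2P_+$. The same count of nine contractions gives $\tr_1(\Sigma K_{23}\Sigma)=\frac19(4K+4K)$. Hence
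$$|X_K|^2=\big(2-\tfrac89\big)|K|^2=\tfrac{10}9|K|^2 .$$
With $K=U-2V$, the Cauchy--Schwarz inequality becomes
$$\tfrac13N^2+2r+2m+w-2v\ \ge\ \tfrac15|U-2V|^2=\tfrac15(u-4w+4v).$$
This is the assertion.
\end{proof}

\subsection{An inequality from the real structure of $\Lambda^2\C^4$}

The wedge product is a symmetric bilinear form on $\Lambda=\Lambda^2\C^4$. Choose a unitary basis of $\Lambda$ which is orthonormal for this form as well. It identifies $\Lambda$ with $\C^6$, on which $\mathrm{SU}(4)$ acts through $\mathrm{SO}(6)$. Let $\W\subset\Lambda\otimes\Lambda$ be the space of symmetric traceless $6\times6$ matrices. It has dimension $20$ and an invariant real structure, so an operator $\Omega$ on $\W$ has a transpose $\Omega^t$.

We use one standard fact about $\mathrm{SO}(6)$ (see \cite{FH}). The representation $\Lambda^2\W$ is the sum of the irreducible representations with highest weights $(1,1,0)$ and $(3,1,0)$, whose dimensions are $15$ and $175$. In particular,
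\begin{equation}\label{symm}
\begin{gathered}
\text{an irreducible subrepresentation of }\operatorname{End}\W\text{ of dimension}\\
1,\ 20\text{ or }84\text{ consists of operators with }\Omega^t=\Omega .
\end{gathered}
\end{equation}

\begin{prop}\label{second}
For every $B\in\B_+$,
$$Q_2:=\tfrac18N^2-3r+\tfrac{87}5m+4u+v+14w\ \ge\ 0 .$$
\end{prop}

\begin{proof}
Let $\Pi=\frac14(I-F_{12})(I-F_{34})$ be the projection of $(\C^4)^{\otimes4}$ onto $\Lambda\otimes\Lambda$. For K\"ahler curvature tensors $R,R'$, put
$$\Omega(R,R')=2\,\Pi R_{13}R'_{24}\Pi .$$
For symmetric matrices $\beta,\beta'$, put $\beta\wedge\beta'=\Pi(\beta_{13}\beta'_{24})$. This is symmetric and bilinear, and $\beta\wedge\beta=\Lambda^2\beta$. The symmetry of $\beta$ implies that $\Lambda^2\beta\in\W$. By Laplace's expansion, the bilinear square of $\Lambda^2\beta$ is $6\det\beta$.

Let $R_a$ be the tensor of rank one with entries $(\beta_a)_{ik}\overline{(\beta_a)_{jl}}$. Then $\Omega(R_1,R_2)=2(\beta_1\wedge\beta_2)(\beta_1\wedge\beta_2)^*$. Writing the polarizations of $\det$ and $D_4$ with four arguments, we get
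\begin{equation}\label{pol}
\tr\big(\Omega(R_1,R_2)\,\Omega(R_3,R_4)^t\big)=6\,D_4(R_1,R_2,R_3,R_4),
\end{equation}
since both sides equal $144\,|\det(\beta_1,\beta_2,\beta_3,\beta_4)|^2$. The tensors of rank one span all K\"ahler curvature tensors. So $\Omega(R,R')$ is always a hermitian operator on $\W$, and \eqref{pol} always holds.

Now let $\Omega=\Omega(B,B)$ and $\Omega_s=(\Omega+\Omega^t)/2$. Expanding the two projections in $|\Omega|^2=4\tr(\Pi B_{13}B_{24}\Pi B_{13}B_{24})$ gives sixteen contractions, with the sum
$$|\Omega|^2=\tfrac14\big(2N^2+2\tr B^4-8|\rho|^2+4\tr S^2\big)=\tfrac7{60}N^2-r+\tfrac12u+v+m .$$
By \eqref{pol} and Proposition \ref{formula},
\begin{equation}\label{Os}
|\Omega_s|^2=\tfrac12|\Omega|^2+3D_4(B)=\tfrac1{30}N^2-\tfrac12r+u+\tfrac12v+3w+\tfrac72m .
\end{equation}
We bound this from below by pairing $\Omega_s$ with three operators. They lie in irreducible subrepresentations of dimensions $1$, $20$ and $84$. So they are mutually orthogonal, and they are symmetric by \eqref{symm}.

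(i) The identity of $\W$ has squared norm $20$, and $\inp{\Omega_s}I=\tr\Omega=N/2$.

(ii) Let $A\in\B_-$. As an operator on $\Lambda=\C^6$, it is real, symmetric and traceless. The projection of $\C^6\otimes\C^6$ onto $\W$ is $\mathcal P=\frac12(I+F)-\frac16ee^*$, where $F$ is now the flip of $\C^6\otimes\C^6$ and $e=\sum_ae_a\otimes e_a$. For $L_A=\mathcal P(A\otimes I)\mathcal P$, this gives
$$|L_A|^2=\big(2-\tfrac13\big)|A|^2=\tfrac53|A|^2 .$$
The partial trace of $\Omega$ over the second copy of $\Lambda$ is $-S_-$. Hence $\inp{\Omega_s}{L_A}=-\inp{(S_-)^\circ}A$.

(iii) Let $K\in\B_+$. Comparing the terms of degrees two and three in \eqref{D}, we have
$$6D_4(G,G,K,K)=3|K|^2,\qquad 4D_4(G,B,B,B)=\tfrac23\big(\tr B^3+\tr BS\big).$$
Each of the two cubic contractions is invariant under a cyclic permutation of its three vertices. So differentiating the second identity in the direction $K$ gives $6D_4(G,K,B,B)=\inp{U+V}K$. By \eqref{pol} and the symmetry of $\Omega(G,K)$,
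$$|\Omega(G,K)|^2=3|K|^2,\qquad \inp{\Omega_s}{\Omega(G,K)}=\inp{U+V}K .$$

Take $A=(S_-)^\circ$ and $K=U+V$. Bessel's inequality gives
$$|\Omega_s|^2\ \ge\ \tfrac1{80}N^2+\tfrac35m+\tfrac13(u+2w+v).$$
By \eqref{Os}, the difference of the two sides is $Q_2/6$.
\end{proof}

\section{Two consequences of non-negative curvature}\label{S6}

In this section, $R=G+B$ with $B\in\B_+$. We average the curvature hypothesis in two ways. The first gives an upper bound for $N$.

\begin{lem}\label{size}
If $R$ satisfies \eqref{sec}, then $N\le720/7$.
\end{lem}

\begin{proof}
In every unitary basis, \eqref{sec} gives $(1+B_{12}^{12})^2\ge|B_{11}^{22}|^2$. We average this over all unitary bases. Let $Z=P_+ZP_+$ be a fixed matrix. By Schur's orthogonality relations, $\inp BZ$ has mean $0$, and $|\inp BZ|^2$ has mean $N|Z^\circ|^2/84$.

Let $E_{ij}$ denote the matrix units. The entry $B_{11}^{22}$ corresponds to $Z=E_{12}\otimes E_{12}$, for which $|Z^\circ|^2=1$. The entry $B_{12}^{12}$ corresponds to $Z=P_+(E_{11}\otimes E_{22})P_+$. Here $|Z|^2=\frac14$, $\tr Z=\frac12$ and $\tr_2Z=\frac14(E_{11}+E_{22})$. So \eqref{pyth} gives
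$$|Z^\circ|^2=\tfrac14-\tfrac1{40}-\tfrac1{24}=\tfrac{11}{60}.$$
Thus $1+\frac{11}{60}\cdot\frac N{84}\ge\frac N{84}$, which is the stated bound.
\end{proof}

The second average gives a lower bound for the cubic term $\tau$.

\begin{lem}\label{third}
If $R$ has non-negative bisectional curvature, then
$$Q_3:=420-7N+\tfrac23\tau+\tfrac1{80}N^2-\tfrac18r-\tfrac1{16}u-\tfrac14w\ \ge\ 0 .$$
\end{lem}

\begin{proof}
For a unit vector $x$, define the traceless hermitian matrix $Y$ by $\inp{Yy}z=B(x,\bar x,y,\bar z)$. The form $R(x,\bar x,\cdot,\cdot)$ is represented by $I+Y+xx^*$, so this matrix has non-negative determinant. We show that the mean of the determinant over the unit sphere is $Q_3/210$.

Put $p_k=\tr Y^k$ and $h_k=\inp{Y^kx}x$. We have
$$\det(I+Y+xx^*)=\det(I+Y)+\inp{\adj(I+Y)x}x .$$
Newton's identities and the Cayley--Hamilton theorem give
\begin{align*}
\det(I+Y)&=1-\tfrac12p_2+\tfrac13p_3+\tfrac18(p_2^2-2p_4),\\
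\inp{\adj(I+Y)x}x&=1-h_1+h_2-\tfrac12p_2+\tfrac13p_3+\tfrac12h_1p_2-h_3 .
\end{align*}
For the normalized measure on the unit sphere of $\C^4$,
$$\int x_{i_1}\cdots x_{i_k}\,\bar x_{j_1}\cdots\bar x_{j_k}=\frac{3!}{(k+3)!}\sum_{\sigma\in\mathfrak S_k}\prod_a\delta_{i_a,j_{\sigma(a)}} .$$
Only the pairings that create no loop contribute. There are none for $h_1$, one for $p_2$, two each for $h_2$ and $p_3$, four for $h_1p_2$, and six for $h_3$. They give
\begin{gather*}
\int h_1=0,\qquad\int p_2=\frac N{20},\qquad\int h_2=\frac{2N}{120},\qquad\int p_3=\frac\tau{120},\\
\int h_1p_2=\frac{4\tr BS}{840},\qquad\int h_3=\frac{2\tr B^3+4\tr BS}{840}.
\end{gather*}
For the quartic terms, fix a double transposition $d$ and a $4$-cycle $c$. By \eqref{table},
\begin{align*}
840\int p_2^2&=\sum_\sigma[\sigma,d]=N^2+2\tr S^2+2\tr S^2F+4|\rho|^2,\\
840\int p_4&=\sum_\sigma[\sigma,c]=\tr B^4+4\tr B^2S+\tr S^2+\tr S^2F+2|\rho|^2 .
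\end{align*}
Using \eqref{dict}, we get
$$840\int(p_2^2-2p_4)=N^2-2\tr B^4-8\tr B^2S=\tfrac25N^2-4r-2u-8w .$$
Adding all the terms, we obtain
$$\int\det(I+Y+xx^*)=2-\frac N{30}+\frac\tau{315}+\frac{\frac15N^2-2r-u-4w}{3360}=\frac{Q_3}{210}.\qedhere$$
\end{proof}

\section{The sign of the fourth Chern form}\label{S7}

In this section, we subtract suitable multiples of $Q_1$, $Q_2$ and $Q_3$ from \eqref{D}. One choice serves when $N$ is small, and another when $N$ is large.

\subsection{Complex dimension four}

\begin{prop}\label{twelve}
Let $R$ be a K\"ahler curvature tensor on $\C^4$ which satisfies \eqref{sec} and has $\Ric(R)=5I$. Then $D_4(R)\ge12$.
\end{prop}

\begin{proof}
Write $R=G+B$. From \eqref{D} and the definitions of $Q_1$ and $Q_2$,
$$D_4(R)-\frac{Q_1}{14}-\frac{Q_2}{21}=120+3N-\frac{4N^2}{105}+\frac m{35}+\frac23\tau+\frac{31u+86w+64v}{420}.$$
Now $31u+86w+64v=15|U+V|^2+|4U+7V|^2$. Completing the square gives
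$$\tfrac1{28}|U+V|^2+\tfrac23\inp B{U+V}\ \ge\ -\tfrac{28}9N .$$
So Propositions \ref{first} and \ref{second} yield
\begin{equation}\label{small}
D_4(R)\ \ge\ 120-\frac N9-\frac{4N^2}{105}.
\end{equation}
The right side exceeds $19$ for $0\le N\le50$.

For larger $N$, we use the identity
$$D_4(R)-\frac{Q_1}8-\frac{Q_2}{24}-Q_3=10N-300-\frac{13N^2}{192}+\frac m{40}+\frac{41u+106w+74v}{240}.$$
The last term is non-negative, because $w^2\le uv$ and $53^2<41\cdot74$. Together with Lemma \ref{third}, this gives
\begin{equation}\label{large}
D_4(R)\ \ge\ 10N-300-\frac{13N^2}{192}.
\end{equation}
The right side is concave in $N$. It exceeds $30$ at $N=50$, and it equals $600/49>12$ at $N=720/7$. By Lemma \ref{size}, these two ranges cover all possible values of $N$.
\end{proof}

We can now answer the Main Question.

\begin{thm}\label{main}
Let $(M,\omega)$ be a K\"ahler manifold of complex dimension four. Let $p\in M$ be a point at which the sectional curvatures are all non-negative or all non-positive.

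\noindent{\rm(i)} The Gauss--Bonnet integrand $c_4$ is non-negative at $p$. It is zero if and only if the Ricci tensor is degenerate at $p$. In particular, it is positive if the sectional curvatures at $p$ are all positive or all negative.

\noindent{\rm(ii)} If the Ricci form at $p$ is a multiple of $\omega$, then $c_4\ge c_1^4/1250$ at $p$.
\end{thm}

\begin{proof}
Let $R$ be the curvature tensor at $p$. Both $c_4$ and $c_1^4$ are homogeneous of degree four in $R$. So we may replace $R$ by $-R$ if necessary, and assume \eqref{sec}.

If $\Ric(R)$ is degenerate, then $D_4(R)=0$ by Proposition \ref{normal}. Otherwise, that proposition gives $g$ with $\Ric(g^*R)=5I$. The tensor $g^*R$ also satisfies \eqref{sec}. Hence $D_4(R)>0$ by Proposition \ref{twelve} and \eqref{GL}. In view of \eqref{chern}, this proves (i).

In (ii), both sides vanish if $\Ric(R)=0$. Otherwise we scale $R$ so that $\Ric(R)=5I$, and apply Proposition \ref{twelve} and \eqref{ratio}.
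\end{proof}

\subsection{Higher dimensions}\label{higher}

Restriction to a complex subspace preserves the K\"ahler symmetries and the inequality \eqref{sec}. So Theorem \ref{main} has a counterpart in every dimension.

\begin{thm}\label{alln}
Let $(M,\omega)$ be a K\"ahler manifold of complex dimension $n\ge4$. Let $p\in M$ be a point at which the sectional curvatures are all non-negative or all non-positive. Then $c_4\wedge\omega^{n-4}\ge0$ at $p$. The inequality is strict if and only if the Ricci tensor at $p$ has rank at least four.
\end{thm}

\begin{proof}
As before, assume that the curvature tensor $R$ satisfies \eqref{sec}. Let $\mathcal N$ be the null space of $\Ric(R)$, and let $E$ be a four dimensional complex subspace. Apply Lemma \ref{null} to both $R$ and $R|_E$. It shows that $\Ric(R|_E)$ is non-degenerate if and only if $E\cap\mathcal N=0$. By the proof of Theorem \ref{main}, $D_4(R|_E)$ is positive for these $E$ and zero for all others. The subspaces with $E\cap\mathcal N=0$ form an open set, which is non-empty exactly when $\mathcal N$ has codimension at least four. The theorem now follows from Proposition \ref{expand}(b) and \eqref{chern}.
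\end{proof}

\begin{rem}
(i) The estimate \eqref{small} uses no assumption on the sign of the curvature, and \eqref{large} uses only the sign of the bisectional curvature. Under that weaker hypothesis, however, Lemma \ref{size} fails: the tensor $R_{ik}^{jl}=5\delta_{ik}\delta_{jl}$ has $N=360$. We have not been able to prove that $c_4\ge0$ when only the bisectional curvature has a sign. Griffiths' question for general bundles of rank four is not decided here either.

\smallskip
(ii) We do not expect the constant $1/1250$ to be optimal. By Remark \ref{check}, the optimal constant is at most $1/125$.

\smallskip
(iii) For $n\ge5$, Theorem \ref{alln} concerns $c_4$ and not the top Chern form. The algebraic Hopf conjecture for K\"ahler metrics in those dimensions is not settled by this paper.
\end{rem}

\end{document}
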